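\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RP}{\mathbb R^+}
\newcommand{\Si}{\Sigma}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\bz}{\bar z}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\MT}{\mathcal M^\beta_{\mathrm{TBE}}}
\newcommand{\MO}{\mathcal M_{\mathrm{Oper}}}
\newcommand{\IO}{I^\beta_{\mathrm{Oper}}}

\begin{document}
\title[Twisted Bogomolny equations over arbitrary surfaces]{Opers and the twisted Bogomolny equations over arbitrary Riemann surfaces}
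\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Mazzeo identified tilted Nahm pole solutions on $\Si\times\RP_y$ with opers when $\Si$ is closed of genus at least two. We remove the hypothesis on $\Si$. For $SU(2)$, the solutions with $|\phi_1|=O(1/y)$ correspond bijectively to opers on any Riemann surface, with no condition on the topology of the surface or the growth of the oper. For $SU(n)$, every oper is realized by a solution, and at most one such solution has $|\phi_1|=O(1/y)$. We obtain bijections for two large classes of opers, one of which contains all meromorphic opers.
\end{abstract}
\maketitle

\section{Introduction}

On an oriented Riemannian $4$-manifold, the twisted Kapustin--Witten equations \cite{KW} for an $SU(n)$ connection $A$ and an adjoint-valued $1$-form $\Phi$ read
\[
F_A-\Phi\wedge\Phi+\tfrac{t-t^{-1}}2\,d_A\Phi+\tfrac{t+t^{-1}}2\star d_A\Phi=0,\qquad d_A\star\Phi=0 .
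\]
They are the basis of a gauge-theoretic approach to the Jones polynomial \cite{GW}. For circle-invariant fields on $S^1\times\Si\times\RP_y$, with $\Si$ a connected Riemann surface, the components along the circle become scalar fields $A_1$ and $\phi_1$. Gaiotto and Witten \cite{GW} found that the reduced system is of Hermitian--Yang--Mills type when $t=\tan(\frac\pi4-\frac32\beta)$ and $A_1=\tan\beta\,\phi_1$. We call this system the twisted Bogomolny equations, and we fix $\beta$ with $\sin2\beta\ne0$.

A solution with a tilted Nahm pole at $y=0$ determines an oper on $\Si$. He and Mazzeo \cite[Theorem 1.1]{HM} proved the prediction of \cite{GW} that the resulting map $\IO$ is a bijection, for $\Si$ closed of genus at least two and for solutions converging as $y\to\infty$. Dimakis \cite{D1} has since constructed model knot solutions for these equations. The untwisted case $\beta=0$ is treated in \cite{HM1,HM2}, and over the plane, for polynomial data, in \cite{D2,Sun}. The closest work over general open surfaces that we know concerns the two-dimensional Hitchin equations. There, Li and Mochizuki \cite{LM} construct harmonic metrics on the Hitchin section of any hyperbolic surface. They obtain uniqueness for bounded differentials, and in \cite{LM2} for cyclic Higgs bundles.

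In this paper $\Si$ is arbitrary. Unless $\Si$ is the sphere, its universal cover $\tS$ is the unit disc or the plane, with coordinate $z$. We put $\delta(z)=1-|z|$ on the disc and $\delta=\infty$ on the plane. A smooth conformal metric $g$ on $\Si$ is called \emph{standard} in the following cases:
\begin{itemize}
\item $\tS$ is the disc and $g=e^{2\varphi}g_{\hyp}$, where $g_\hyp$ is the Poincar\'e metric and $|\varphi|+|d\varphi|\le\Lambda$ for some constant $\Lambda$;
\item $\tS$ is the plane and $g$ lifts to $|dz|^2$;
\item $\Si$ is the round sphere.
\end{itemize}
Every Riemann surface has a standard metric. On a closed surface of genus at least two, all conformal metrics are standard.

Let $\MO$ be the set of isomorphism classes of all $\mathrm{SL}(n)$-opers on $\Si$. Let $\MT$ be the set of gauge equivalence classes of tilted Nahm pole solutions such that
\begin{equation}\label{decay}
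\sup_{\Si\times\RP}\,y|\phi_1|<\infty .
\end{equation}
The Nahm pole asymptotics are imposed only locally uniformly on $\Si$, and nothing is assumed about the other fields at infinity.

\begin{theorem}\label{main1}
Let $n=2$, and let $\Si$ be any Riemann surface with a standard metric. Then $\IO:\MT\to\MO$ is a bijection. Moreover, every element of $\MT$ satisfies $y|\phi_1|\le C$, where $C$ depends only on $\beta$ and $\Lambda$.
\end{theorem}

Thus $\Si$ may have infinite genus, and the oper may have essential singularities or arbitrary growth. Condition \eqref{decay} cannot be weakened to boundedness of $\phi_1$ for $y\ge1$; see Remark \ref{sharp}.

In any rank, an oper lifts to a differential equation on $\tS$,
\begin{equation}\label{ode}
\xi^{(n)}=q_2\xi^{(n-2)}+\dots+q_n\xi ,
\end{equation}
with holomorphic coefficients. The next theorem uses two notions defined in Section \ref{s3}. A solution is \emph{dominant} if the metrics it induces on the determinants of the oper flag are at most a constant multiple of those of the model pole. \emph{Tempered} opers satisfy a growth condition which holds for all meromorphic opers on surfaces of finite type, with poles of any order.

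\begin{theorem}\label{main2}
Let $n\ge2$, and let $\Si$ be any Riemann surface other than the sphere, with a standard metric.
\begin{itemize}
\item[i)] Every oper comes from a dominant tilted Nahm pole solution.
\item[ii)] The map $\IO:\MT\to\MO$ is injective. Its image contains every oper such that, for some constant $Q$,
\begin{equation}\label{lower}
|q_k|\le Q\,\delta^{-k}\qquad(2\le k\le n-1).
\end{equation}
There is no condition on $q_n$.
\item[iii)] Every tempered oper comes from exactly one dominant tilted Nahm pole solution, up to gauge equivalence.
\end{itemize}
If $\Si$ is hyperbolic, then for every smooth conformal metric, complete or not, every oper comes from a tilted Nahm pole solution.
\end{theorem}

Condition \eqref{lower} is vacuous when $n=2$. It is automatic when $\Si$ is closed of genus at least two. In that case the solutions of \cite{HM} satisfy \eqref{decay}, so ii) gives their bijection under a weaker condition at infinity.

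One case is left open. If $n\ge3$ and \eqref{lower} fails, we do not know whether the solution in i) can be chosen to satisfy \eqref{decay}. This is the only point missing from Theorem \ref{main1} in higher rank. We do not consider knot singularities.

The continuity method of \cite{HM} relies on a global approximate solution. We use an exhaustion by Dirichlet problems instead, and we take from \cite{LM} the idea of controlling the determinants of the flag by the maximum principle. For Higgs bundles one then applies Simpson's estimate of the Higgs field by its eigenvalues. Here those eigenvalues are not part of the data, and Proposition \ref{local} serves as a replacement. The bound \eqref{decay} is proved in Section \ref{s6} by combining the Koebe theorem with a WKB approximation.

\section{The Twisted Extended Bogomolny Equations}

\subsection{Hermitian geometry}
Write $g=\lam|dz|^2$ and set
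\[
a=\cos^2\beta,\qquad b=\sin^2\beta,\qquad \kappa=4b/a,\qquad \Delta=\tfrac4\lam\pa_z\pa_{\bz}+\pa_y^2 .
\]
A continuous function $f$ is subharmonic if $\Delta f\ge0$ as a distribution.

We use the formulation in \cite[Section 2 and Appendix]{HM}. The complex equations say that the fields define a flat $\mathrm{SL}(n,\CC)$ connection on $\Si\times\RP$. This is the pullback of a flat bundle $(E,\nabla)$ on $\Si$. The remaining unknown is a Hermitian metric $H$ of determinant one. In a flat frame write $|v|^2=v^\dagger Hv$ and
\[
P=H^{-1}\pa_zH,\qquad P^*=H^{-1}\pa_{\bz}H,\qquad \mu=H^{-1}\pa_yH .
\]
Here $*$ is the $H$-adjoint. The moment map equation is
\begin{equation}\label{eq}
\Omega_H:=\tfrac4\lam\big(a\,\pa_{\bz}P+b\,\pa_zP^*\big)+\pa_y\mu=0,
\end{equation}
and $\phi_1=-\frac i2\cos\beta\,\mu$. Gauge equivalence classes of solutions are isomorphism classes of triples $(E,\nabla,H)$ satisfying \eqref{eq}. We therefore refer to $H$ itself as a solution.

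Equation \eqref{eq} expresses $\Delta H$ quadratically in $dH$. Hence local bounds on $H^{\pm1}$ and $dH$ give interior bounds on all derivatives.

\subsection{Holomorphic sections}
The expression $\Omega_H$ makes sense for any metric on any flat bundle. It behaves as a derivation under tensor operations.

\begin{lemma}\label{section}
Let $H$ be a metric on a flat bundle, and let $v(z)$ be a nowhere vanishing holomorphic section independent of $y$. If $\perp$ denotes the component orthogonal to $v$, then
\[
|v|^2\Delta\log|v|^2\ge\langle\Omega_Hv,v\rangle-\kappa\lam^{-1}|(v')^\perp|^2 .
\]
\end{lemma}
\begin{proof}
Differentiating $v^\dagger Hv$ twice gives
\begin{align*}
|v|^2\pa_{\bz}\pa_z\log|v|^2&=\langle(\pa_{\bz}P)v,v\rangle+|(v'+Pv)^\perp|^2,\\
|v|^2\pa_y^2\log|v|^2&=\langle(\pa_y\mu)v,v\rangle+|(\mu v)^\perp|^2 .
\end{align*}
Since $\pa_{\bz}P-\pa_zP^*=[P,P^*]$, we have $\pa_{\bz}P=a\pa_{\bz}P+b\pa_zP^*+b[P,P^*]$. Also,
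\[
\langle[P,P^*]v,v\rangle=|(P^*v)^\perp|^2-|(Pv)^\perp|^2 .
\]
Now apply $|X+Y|^2-b|Y|^2\ge-\frac ba|X|^2$ with $X=(v')^\perp$ and $Y=(Pv)^\perp$.
\end{proof}

We measure the distance between two metrics by
\[
d(H,H')=\sup_{v\ne0}\big|\log(|v|_{H'}^2/|v|_H^2)\big| .
\]
The following is a version of \cite[Lemma 3.1]{Si}.

\begin{corollary}\label{dist}
We have $\Delta d(H,H')\ge-|\Omega_H|_H-|\Omega_{H'}|_{H'}$. In particular, the distance between two solutions is subharmonic.
\end{corollary}
\begin{proof}
Apply Lemma \ref{section} to the identity map $(S^mE,H)\to(S^mE,H')$, which is a flat section. This gives the inequality for $\frac1m\log\Tr S^m(H^{-1}H')$. As $m\to\infty$, these functions converge uniformly to the logarithm of the largest eigenvalue of $H^{-1}H'$. Exchange $H$ and $H'$, and take the maximum of the two limits.
\end{proof}

\section{Opers and the Singular Boundary Condition}\label{s3}

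\subsection{Opers}
An oper \cite{BD} is a flat $\mathrm{SL}(n,\CC)$ bundle with a full holomorphic flag $F_\bullet$ satisfying two conditions. First, $\nabla F_k\subset F_{k+1}\otimes K$. Second, the induced maps $F_k/F_{k-1}\to(F_{k+1}/F_k)\otimes K$ are isomorphisms. Set
\[
m_k=k(n-k),\qquad \xi_k=\xi\wedge\xi'\wedge\dots\wedge\xi^{(k-1)},\qquad\xi_0=1,
\]
where $\xi(z)$ is a local holomorphic generator of $F_1$. We normalize $\xi$ by $\xi_n=1$. This determines it up to a root of unity and leads to \eqref{ode}. A change of coordinate $z=z(\zeta)$ multiplies $\xi_k$ by $(dz/d\zeta)^{-m_k/2}$.

\begin{definition}
An oper is \emph{tempered} if there are a smooth function $G\ge1$ on $\tS$ and a constant $G_0$ such that
\[
|q_k|\le\lam^{k/2}e^G\ \ (2\le k\le n),\qquad |dG|_g\le G_0G,\qquad \Delta G\le0\ \text{ on }\{G>G_0\}.
\]
\end{definition}

Under a M\"obius change of coordinate $z=\gamma(\zeta)$, Bol's lemma shows that the new $q_k$ is a universal linear combination of the terms $(\gamma''/\gamma')^{k-j}(\gamma')^jq_j$ with $2\le j\le k$. So $\max_{j\le k}\delta^j|q_j|$ changes by a bounded factor under automorphisms of the disc. It follows that \eqref{lower} holds on a closed hyperbolic surface. Opers on such a surface, or on a torus, are tempered with $G$ constant. For a meromorphic oper on a surface of finite type, take $G$ to be a large multiple of $-\log|\zeta|$ near each puncture $\zeta=0$.

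\subsection{The tilted Nahm pole boundary condition}
Choose a smooth splitting of the flag. For $0\le j<n$, let $f_j$ be the local section of the corresponding summand which equals $\xi^{(j)}$ modulo $F_j$. Given a positive function $t$ on $\Si\times\RP$, let $H^{[t]}$ be the metric in which the $f_j$ are orthogonal and
\[
|f_j|^2=c_j\,(t/\sqrt\lam)^{n-1-2j},\qquad c_j/c_{j-1}=m_j/4b,\qquad\textstyle\prod_jc_j=1 .
\]
This does not depend on the coordinate. The model metric is $H_0=H^{[y]}$. We use the boundary condition in its metric form, as in \cite[Section 4.1]{HM}.

\begin{definition}
A solution $H=H_0e^s$ has a \emph{tilted Nahm pole} along the given oper if $|s|+y|\nabla s|=O(y^\ep)$ as $y\to0$ for some $\ep>0$, locally uniformly on $\Si$. The map $\IO$ sends the solution to this oper.
\end{definition}

Changing the splitting changes $s$ and $y\nabla s$ by $O(y)$. The flag is recovered from the growth rates of $|v|_H$ as $y\to0$. So $\IO$ is well defined.

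Suppose that $\lam=1$, all $q_k$ vanish, and $f_j=\xi^{(j)}$. For a metric $\operatorname{diag}(h_j(y))$ in this frame, $Pf_j=-f_{j+1}$, and \eqref{eq} becomes
\begin{equation}\label{toda}
(\log h_j)''=4b\,(h_j/h_{j-1}-h_{j+1}/h_j).
\end{equation}
Terms with an index out of range are omitted. Since $m_{j+1}-m_j=n-1-2j$, the metric $H_0$ is an exact solution in this case.

In general, dilate a ball of radius $y_0/2$ at height $y_0$ to unit size. The conformal factor, the $q_k$ and the splitting then differ from those of the exact model by $O(y_0)$ in every $C^k$ norm. Since $\Omega$ scales with weight two,
\begin{equation}\label{error}
|\Omega_{H_0}|_{H_0}=O(1/y)\quad\text{as }y\to0,\ \text{locally uniformly on }\Si .
\end{equation}

\begin{remark}\label{sharp}
For $n=2$ and any $m>0$, a solution of \eqref{toda} is $h_0=h_1^{-1}=2\sqrt b\,\sinh(my)/m$. These are the solutions with real symmetry breaking, cf.\ \cite{GW}. They are inequivalent, they induce the same oper on $\CC$, and $\phi_1$ is bounded for $y\ge1$.
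\end{remark}

\subsection{Domination}
For a metric $H$ on an oper, define
\[
w=\max_{0<k<n}\frac{\log|\xi_k|^2_H}{m_k},\qquad R_H=\sqrt\lam\,e^w .
\]
The function $R_H$ does not depend on the coordinate, and $R_{H^{[t]}}$ is a constant multiple of $t$. We call $H$ \emph{dominant} if $R_H/y$ is bounded on $\Si\times\RP$. This is modelled on the weak domination of \cite{LM}.

\begin{lemma}\label{compare}
Let $H$ be a solution, and let $\bar w$ be a smooth function with $\Delta\bar w\le-\kappa\lam^{-1}e^{-2\bar w}$. Then $w-\bar w$ has no positive local maximum.
\end{lemma}
\begin{proof}
Put $u_k=\log|\xi_k|^2$. Gram--Schmidt gives $|\xi_k|\,|(\xi_k')^\perp|=|\xi_{k-1}|\,|\xi_{k+1}|$. So by Lemma \ref{section},
\[
\Delta u_k\ge-\kappa\lam^{-1}e^{u_{k-1}+u_{k+1}-2u_k}.
\]
At a positive local maximum, choose $k$ with $u_k=m_kw$. We have $u_j\le m_jw$ for all $j$, and $m_{k-1}+m_{k+1}-2m_k=-2$. Hence at this point
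\[
\Delta(u_k/m_k)\ge-\kappa\lam^{-1}e^{-2w}>\Delta\bar w .
\]
This is impossible, because $u_k/m_k-\bar w$ also has a local maximum there.
\end{proof}

We call such a $\bar w$ a supersolution. If $\bar w$ is a supersolution, so is $\bar w+\ep y$ for $\ep>0$.

\section{A Priori Estimates}

Constants $C,c>0$ depend only on $n$, $\beta$ and $\Lambda$ unless stated otherwise.

\subsection{A gradient estimate}
We work in Euclidean coordinates $x=(z,y)$ and put $L=|H^{-1}dH|_H$. The next lemma adapts Cheng's estimate for harmonic maps \cite{Ch}.

\begin{lemma}\label{gradient}
Let $H$ be a solution on the ball $B(x,\rho)$, with $\rho\le1$ and $|\log\lam|,\,|d\log\lam|\le\Lambda$. In any flat frame,
\[
L(x)\le C\rho^{-1}\sup_{B(x,\rho)}|\log H| .
\]
\end{lemma}
\begin{proof}
Let $\pa$ be one of the three real coordinate derivatives, and let $X=H^{-1}\pa H=X^*$. Then $\pa P=\pa_zX+[P,X]=(\pa_{\bz}X)^*$, so
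\[
\tfrac12\pa_{\bz}\pa_z\Tr X^2=|\pa_{\bz}X|^2+\Tr(X\,\pa\pa_{\bz}P).
\]
The same identity holds with $z$ and $\bz$ exchanged, and with both replaced by $y$. Add the three with weights $4a/\lam$, $4b/\lam$ and $1$, and use $\pa(\lam\Omega_H)=0$. This gives
\[
\tfrac12\Delta|X|^2\ge|\pa_yX|^2-(\pa\log\lam)\Tr(X\pa_y\mu).
\]
When we sum over $\pa$, the term $|\pa_y\mu|^2$ absorbs the last terms, and
\begin{equation}\label{bochner}
\Delta L^2\ge-CL^2 .
\end{equation}

Next let $s=\log H$. From $\frac12d\Tr s^2=\Tr(sH^{-1}dH)$ and \eqref{eq},
\[
\tfrac12\Delta\Tr s^2=\tfrac4\lam\big(a\Tr(s_{\bz}P)+b\Tr(s_zP^*)\big)+\Tr(s_y\mu).
\]
At a given point diagonalize $H=\operatorname{diag}(h_i)$. Then $(ds)_{ij}=\gamma_{ij}(dH)_{ij}$, where $\gamma_{ij}$ is the divided difference of $\log$ at $h_i,h_j$. In particular $\gamma_{ij}\ge1/\max(h_i,h_j)$. The right side above equals
\[
\sum_{i,j}\gamma_{ij}\Big[\frac4\lam\Big(\frac a{h_i}+\frac b{h_j}\Big)|(H_z)_{ij}|^2+\frac12\Big(\frac1{h_i}+\frac1{h_j}\Big)|(H_y)_{ij}|^2\Big].
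\]
Since $L^2=\sum(4|(H_z)_{ij}|^2+|(H_y)_{ij}|^2)/(h_ih_j)$ and $a,b>0$, we obtain $\Delta\Tr s^2\ge cL^2$.

Integrating against a cutoff function gives $\int_{B(x,\rho/2)}L^2\le C\rho\sup|s|^2$. The mean value inequality for \eqref{bochner} finishes the proof.
\end{proof}

\subsection{The local estimate}
For $\rho>0$ consider the unimodular basis
\[
e_j=\rho^{\,j-(n-1)/2}\,\xi^{(j)}(z),\qquad0\le j<n .
\]
Let $J_\rho(z)$ be the metric in which it is orthonormal, and write $e_I=\bigwedge_{j\in I}e_j$. Define
\[
\Theta_\rho(z,y)=\max_{0<|I|<n}|e_I|_{H(z,y)}^{2/m_{|I|}} .
\]
The definition and the condition $\det H=1$ give
\begin{equation}\label{theta}
e^w\le\rho\,\Theta_\rho,\qquad d(H,J_\rho)\le C\log(2\Theta_\rho),\qquad\Theta_1\le\rho^{-1}\Theta_\rho\ \text{ if }\rho\le1 .
\end{equation}

\begin{lemma}\label{wronski}
Suppose $\rho^j|q_j|\le\Lambda$ on $|z-z_0|<\rho$ for all $j$. For any Hermitian norm which is constant in a flat frame, and for $|I|=k$,
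\[
|e_I(z_0)|\le C\rho^{-m_k/2}\sup_{|z-z_0|<\rho}|\xi_k(z)| .
\]
\end{lemma}
\begin{proof}
By scaling, take $z_0=0$ and $\rho=1$. Diagonalize the given Hermitian form in a $J_1(0)$-orthonormal basis. Let $\nu^2$ be the product of the $k$ largest eigenvalues, and let $\omega_1,\dots,\omega_k$ be the corresponding dual basis vectors. Then $|e_I(0)|\le\nu$. On the other hand $|\xi_k|\ge\nu|W|$, where $W$ is the Wronskian of the functions $\omega_i(\xi)$.

These functions are holomorphic and linearly independent, so $W\not\equiv0$. The possible coefficients $q_j$ form a compact set by Montel's theorem, and so do the orthonormal $k$-frames. Hence $\max_{|z|\le1/2}|W|\ge c$.
\end{proof}

\begin{proposition}\label{local}
Let $H$ be a solution on the cylinder
\[
|z-z_0|<\rho,\qquad|y-y_0|<\rho\sqrt{\lam(z_0)} .
\]
Suppose that on this cylinder $\rho|d\log\lam|\le\Lambda$, $\rho^j|q_j|\le\Lambda$ for all $j$, and $e^w\le A\rho$, where $A\ge2$. Then
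\[
\Theta_\rho(z_0,y_0)\le CA\log^2A,\qquad d\big(H(z_0,y_0),J_\rho(z_0)\big)\le C\log A .
\]
\end{proposition}
\begin{proof}
After translating and dilating $z$ and $y$, the center is $0$ and $\rho=\lam(0)=1$. Use the flat frame $e_j(0)$. By \eqref{ode}, $d(J_1(z),J_1(0))\le C$ for $|z|<1$.

Suppose that $L\le N$ on a ball $B(x,1/N)\subset B(0,1)$. Then $H$ stays within distance $1$ of $H(x)$ on this ball. Apply Lemma \ref{wronski} to the constant norm $H(x)$, with radius $1/N$. We get $\Theta_{1/N}(x)\le CAN$, and so by \eqref{theta},
\begin{equation}\label{logloss}
\Theta_1(x)\le CAN^2,\qquad|\log H(x)|\le C\log(AN).
\end{equation}

Let $N_0$ be the maximum of $(\frac12-|x|)^2L(x)$ on $|x|\le\frac12$, attained at $x_1$. Put $\ep=\frac12-|x_1|$, and assume $N_0\ge1$. On $B(x_1,\ep/2)$ we have $L\le N:=4N_0/\ep^2$, and $1/N\le\ep/4$. Thus \eqref{logloss} holds throughout $B(x_1,\ep/4)$. Lemma \ref{gradient} gives
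\[
N_0=\ep^2L(x_1)\le C\ep\log(4AN_0/\ep^2)\le C\log(AN_0).
\]
Hence $N_0\le C\log A$, and so $L\le C\log A$ on $B(0,\frac14)$. Now use \eqref{logloss} at $x=0$, and then \eqref{theta}.
\end{proof}

\subsection{A maximum principle on slabs}
Let $g$ be standard. On the disc $\lam$ is comparable to $\delta^{-2}$, and on both the disc and the plane $|d\log\lam|\le C/\delta$ in the Euclidean norm. Put $r=-\log(1-|z|^2)$ on the disc and $r=\log(1+|z|^2)$ on the plane. Then $r\ge0$ is proper, and $|dr|_g$ and $|\Delta r|$ are bounded.

\begin{lemma}\label{slab}
Let $U\subset\tS$ be open. Let $G\ge1$ be smooth and superharmonic on $U$, with $|dG|_g/G$ bounded. Let $f$ be subharmonic on $U\times(0,Y)$, with $f/G$ bounded above. If $\limsup f\le0$ at every boundary point in $\tS\times[0,Y]$, then $f\le0$.
\end{lemma}
\begin{proof}
The function $F=G^{1+\ep}+e^{\ep r}$ satisfies $\Delta F\le C'\ep F$, with $C'$ independent of $\ep\le1$. So $B=F\cos(y/Y)$ is positive and superharmonic for small $\ep$. Moreover $B/G\to\infty$ as $r\to\infty$. The maximum principle gives $f\le\ep'B$ for every $\ep'>0$.
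\end{proof}

\section{Construction of Solutions}

\subsection{The Dirichlet problem}
We use the following theorem of Zhang \cite{Z}, due to Donaldson \cite{Do} in the K\"ahler case. \emph{A holomorphic bundle over a compact Hermitian manifold with nonempty smooth boundary carries a unique Hermitian metric with zero mean curvature and prescribed smooth boundary values.} We apply it by adding a torus, as in \cite[Section 2.1]{LM}.

\begin{proposition}\label{dirichlet}
Let $\Si$ be noncompact, and let $M\subset\Si\times\RP$ be a smooth compact domain. Every smooth metric of determinant one on $E|_{\pa M}$ extends to a solution on $M$.
\end{proposition}
\begin{proof}
By \cite{GN} there is a holomorphic immersion $z:\Si\to\CC$. Let $(u,\theta)\in\CC\times\mathbb R$ be linear coordinates on a torus $T^3$. Give $M\times T^3$ the local complex coordinates and Hermitian metric
\[
\zeta_1=z+u,\quad\zeta_2=\bz-\bar u,\quad\zeta_3=y+i\theta,\qquad\tfrac\lam{4a}|d\zeta_1|^2+\tfrac\lam{4b}|d\zeta_2|^2+|d\zeta_3|^2 .
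\]
The pullback of $E$ is flat, hence holomorphic. On $T^3$-invariant functions, $\pa_{\zeta_1},\pa_{\zeta_2},\pa_{\zeta_3}$ act as $\frac12\pa_z,\frac12\pa_{\bz},\frac12\pa_y$. So the mean curvature of an invariant metric $H$ is a constant multiple of $\Omega_H$.

The metric given by Zhang's theorem is invariant, by uniqueness. Finally, $\log\det H$ is harmonic and vanishes on $\pa M$, so $\det H=1$.
\end{proof}

\subsection{Passing to the limit}
\begin{proposition}\label{limit}
Fix an oper and any conformal metric on $\Si$, and let $0\le\ep_j\to0$. Suppose that for each compact $Z\subset\Si$ and each $Y>0$, the following hold for large $j$:
\begin{itemize}
\item $H_j$ is a solution on $Z\times(\ep_j,Y]$, and $R_{H_j}\le C_{Z,Y}$ there;
\item $\limsup_{y\downarrow\ep_j}\sup_Zd(H_j,H_0)\le C_Z\,\ep_j$.
\end{itemize}
Then a subsequence converges in $C^\infty_{\mathrm{loc}}(\Si\times\RP)$ to a tilted Nahm pole solution for this oper.
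\end{proposition}
\begin{proof}
We work over a relatively compact coordinate disc $U$. Constants may depend on $U$, $Y$ and the data, but not on $j$. Apply Proposition \ref{local} with $\rho$ a small multiple of $\min(1,y-\ep_j)$. This gives
\begin{equation}\label{L1}
d(H_j,H_0)\le C\log\Big(2+\frac1{y-\ep_j}\Big)\quad\text{on }U\times(\ep_j,Y).
\end{equation}
By Lemma \ref{gradient} and elliptic regularity, a subsequence converges to a solution $H$.

By \eqref{error} and Corollary \ref{dist}, the function $f_j=(d(H_j,H_0)-C\sqrt y)^+$ is subharmonic on $U\times(\ep_j,1)$ when $C$ is large. It tends to zero as $y\downarrow\ep_j$. Its extension by zero is therefore subharmonic on $U\times(-1,1)$. The extensions are bounded in $L^2$ by \eqref{L1}, so they are locally uniformly bounded by the mean value inequality.

For small $\rho$, the function $|z-z_0|^2+\sqrt y$ is superharmonic on $\{|z-z_0|<\rho,\ 0<y<\rho\}$. Comparing $f_j$ with a large multiple of it gives $f_j(z_0,y)\le C\sqrt y$. Thus $H=H_0e^s$ with $|s|\le C\sqrt y$, locally uniformly on $\Si$.

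Finally, dilate a ball of radius $y/2$ at height $y$ to unit size. Use a flat frame which is $H_0$-orthonormal at the center. Then $H^{\pm1}$ is bounded, so $s$ is bounded in $C^2$ on a smaller ball by Lemma \ref{gradient} and elliptic regularity. Interpolation gives $y|\nabla s|\le Cy^{1/4}$.
\end{proof}

\begin{theorem}\label{exist}
Let $\Si$ be noncompact, and assume at least one of the following:
\begin{itemize}
\item[(a)] $\Si$ is hyperbolic;
\item[(b)] $g=e^{2\varphi}g_*$, where $|\varphi|\le\Lambda$ and $g_*$ has nonpositive curvature.
\end{itemize}
Then every oper has a tilted Nahm pole solution $H$ such that $R_H\le C\sqrt{g/g_\hyp}$ if (a) holds, and $R_H\le Cy$ if (b) holds. The constant does not depend on $\Si$ or on the oper.
\end{theorem}
\begin{proof}
Put $\tau=\sqrt{g_\hyp/g}$ if (a) holds and $\tau=0$ otherwise, and let $t=y/(1+y\tau)$. Then $t\le\min(y,1/\tau)$, and $d(H^{[t]},H_0)=O(y)$ locally uniformly on $\Si$.

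Exhaust $\Si$ by smooth compact domains $\Si_j$, and let $M_j$ be $\Si_j\times[1/j,j]$ with its corners rounded. Let $H_j$ be the solution on $M_j$ with boundary values $H^{[t]}$.

Write $g_\hyp=\lam_\hyp|dz|^2$ and $g_*=\lam_*|dz|^2$. We have
\[
\Delta\log(C/\sqrt{\lam_\hyp})=-\lam_\hyp/\lam,\qquad\Delta\log(Cy/\sqrt{\lam_*})\le-y^{-2}.
\]
For large $C$, these two functions are supersolutions in cases (a) and (b) respectively. They transform like $w$ under changes of coordinate, and they exceed $w$ on $\pa M_j$. Lemma \ref{compare} gives the stated bounds for $R_{H_j}$. Now apply Proposition \ref{limit}.
\end{proof}

\section{The Boundary Condition at Infinity}\label{s6}

In this section $\Si$ is the disc or the plane, $g$ is standard, and the oper satisfies \eqref{lower}. Constants may also depend on $Q$, but they never depend on $q:=q_n$.

\begin{theorem}\label{universal}
There is a tilted Nahm pole solution with $y|\phi_1|\le C$.
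\end{theorem}

Fix a round disc $D\Subset\Si$. Both (a) and (b) hold for $(D,g|_D)$. So Theorem \ref{exist} gives a solution $H$ on $D\times\RP$ with
\begin{equation}\label{start}
e^w\le C\min\{y/\sqrt\lam,\ \operatorname{dist}(z,\pa D)\}.
\end{equation}
Distances and discs $B(z,\rho)$ in this section are Euclidean. Set
\[
\ell=|q|^{-1/n}\in(0,\infty],\qquad T=2+\sup_{D\times\RP}e^w/\ell .
\]
The number $T$ is finite because $q$ is bounded on $D$. The main step is to bound it independently of $D$ and $q$.

\subsection{A Koebe estimate}
\begin{lemma}\label{koebe}
For all $z,z_1\in D$ and $y>0$, we have $e^{w(z,y)}\le C\big(|z-z_1|+T\ell(z_1)\big)$.
\end{lemma}
\begin{proof}
We may assume $|q(z)|<|q(z_1)|$. Let $V$ be the component of $\{|q|<|q(z_1)|\}\cap D$ containing $z$. It omits $z_1$, and it is simply connected by the maximum modulus principle.

Let $\sigma$ be the conformal radius of $V$, and let $\Delta_0=4\pa_z\pa_{\bz}$. Then $\Delta_0\log\sigma=-4\sigma^{-2}$. The theorems of Bieberbach and Koebe give $|d\sigma|\le4$ and $\sigma(z)\le4|z-z_1|$. With $\alpha=\frac18$, it follows that
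\[
\Delta_0\sigma^\alpha=\alpha\sigma^{\alpha-2}(\alpha|d\sigma|^2-4)\le-2\alpha\sigma^{\alpha-2}.
\]
Put $\tau=T\ell(z_1)$ and $\psi=\alpha^{-1}\log(\sigma^\alpha+\tau^\alpha)$. Since $\sigma\le e^\psi$,
\[
\Delta_0\psi\le-2\sigma^{\alpha-2}e^{-\alpha\psi}\le-2e^{-2\psi}.
\]
Hence $\bar w=\psi+C+\ep y$ is a supersolution on $V\times\RP$, and $\bar w\ge\log\tau$.

Over $\pa V\cap D$ we have $w\le\log\tau$, by the definition of $T$. By \eqref{start}, $w$ is bounded above and tends to $-\infty$ at $\pa D$ and at $y=0$. Lemma \ref{compare} gives $w\le\bar w$. Let $\ep\to0$.
\end{proof}

\subsection{The WKB region}
Let $N\ge2$ be a constant, to be fixed in the next lemma. Let $U$ be the set of $z\in D$ such that $q(z)\ne0$ and
\[
\overline B(z,N\ell(z))\subset D,\qquad|q/q(z)-1|<\tfrac12\ \text{ on }\overline B(z,N\ell(z)).
\]
This set is open, and its closure is a compact subset of $D\setminus q^{-1}(0)$. On $U$ we use a form of the classical Liouville--Green approximation.

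\begin{lemma}\label{thin}
If $N=N(n,Q)$ is large, there is a continuous function $u$ on $\overline U\times\RP$, subharmonic on $U\times\RP$, such that $|u(z,y)-\log\Theta_{\ell(z)}(z,y)|\le C$.
\end{lemma}
\begin{proof}
Choose local branches of $p=q^{-1/n}$ and of its square root. Put $\hat e_j=p^{\,j-(n-1)/2}\xi^{(j)}$. These vectors differ from the basis defining $\Theta_{\ell(z)}$ by factors of modulus one. By \eqref{ode},
\[
p\,\hat e_j'=\hat e_{j+1}+\big(j-\tfrac{n-1}2\big)p'\,\hat e_j,\qquad\hat e_n=\hat e_0+\sum_{k=2}^{n-1}p^kq_k\,\hat e_{n-k}.
\]
So the frame $\hat e=(\hat e_0,\dots,\hat e_{n-1})$ satisfies $\hat e'=p^{-1}\hat e\,M(\eta)$, where $M$ is a universal affine function of
\[
\eta=(p',\,p^2q_2,\dots,p^{n-1}q_{n-1}).
\]
Cauchy's estimate and \eqref{lower} give $|\eta|\le C(n,Q)/N$ on $\overline U$.

The matrix $M(0)$ is a cyclic permutation. Its eigenvalues are distinct, and its eigenvectors have nonzero first entry. For $\eta$ near zero, $M(\eta)$ is therefore diagonalized by a holomorphic matrix $S(\eta)$ whose first row is $(1,\dots,1)$. Fix $N$ so large that $S^{\pm1}$ and $dS$ are defined and bounded for the values of $\eta$ which occur. The frame $v=\hat e\,S(\eta)$ then satisfies
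\begin{equation}\label{wkb}
v'=v\,\big(\text{a diagonal matrix}+O(|\eta'|)\big).
\end{equation}
Define
\[
u=\max_{0<|I|<n}\frac{\log|v_I|^2}{m_{|I|}}+C_1|\eta|^2 .
\]
A change of branch multiplies $\hat e$ by a constant unitary diagonal matrix. It therefore permutes the $v_i$, up to factors of modulus one. It also preserves $|\eta|$. Thus $u$ is well defined. It is within a constant of $\log\Theta_{\ell(z)}$ because $S^{\pm1}$ is bounded.

Near a given point, only those $I$ which attain the maximum at that point matter. For such an $I$ we have $|v_J|\le2|v_I|$ nearby, whenever $|J|=|I|$. Then \eqref{wkb} gives $|(v_I')^\perp|\le C|\eta'|\,|v_I|$. Since $\eta$ is holomorphic, Lemma \ref{section} yields
\[
\Delta\log|v_I|^2\ge-C\lam^{-1}|\eta'|^2=-\tfrac C4\Delta|\eta|^2 .
\]
So $u$ is subharmonic if $C_1$ is large.
\end{proof}

Outside $U$ we gain a power of $T$. Put $\theta=n/(n+1)$.

\begin{lemma}\label{thick}
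Let $z_0\in D\setminus U$ with $q(z_0)\ne0$. Then $e^{w(z,y)}\le CT^\theta\ell(z_0)$ for all $y>0$ and all $z\in D$ with $|z-z_0|\le\ell(z_0)$.
\end{lemma}
\begin{proof}
Dilate the coordinate so that $\ell(z_0)=1$. We may assume that $A=e^{w(z,y)}$ exceeds a large constant. By \eqref{start} and Lemma \ref{koebe}, there is $c>0$ such that $B(z,cA)\subset D$ and $T\ell\ge cA$ on this disc. Thus $|q|\le C(T/A)^n$ there.

The disc $\overline B(z_0,N)$ lies in $B(z,cA/2)$, so Cauchy's estimate gives $|q-q(z_0)|\le CT^nA^{-n-1}$ on it. Since $z_0\notin U$, this bound is at least $\frac12$. Hence $A\le CT^\theta$.
\end{proof}

\begin{proposition}\label{Tbound}
We have $T\le C$.
\end{proposition}
\begin{proof}
Let $W=\{(z,y):z\in U,\ y>2\ell\sqrt\lam\}$. At each $(z_0,y_0)\in\overline W$, Proposition \ref{local} applies with $\rho=\ell(z_0)$. Indeed, on the corresponding cylinder $\delta\ge\rho$ and $\frac12\le\rho^n|q|\le\frac32$. We may take
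\begin{itemize}
\item $A=2T$ at every point of $\overline W$;
\item $A=C$ where $y_0=2\ell\sqrt\lam$, by \eqref{start};
\item $A=CT^\theta$ where $z_0\in\pa U$, by Lemma \ref{thick}.
\end{itemize}
So the function $u$ of Lemma \ref{thin} is bounded above on $W$, and $e^u\le CT^\theta\log^2T$ on $\pa W$. The maximum principle for $u-\ep y$ extends this bound to $W$. By \eqref{theta}, $e^w/\ell\le CT^\theta\log^2T$ on $W$.

The same bound holds outside $W$. For $z\in U$ this follows from \eqref{start}, and for $z\notin U$ from Lemma \ref{thick}. Therefore $T\le CT^\theta\log^2T$. Since $\theta<1$, this bounds $T$.
\end{proof}

\subsection{Proof of Theorem \ref{universal}}
Let $D$ increase to $\Si$. By \eqref{start} and Proposition \ref{limit} with $\ep_j=0$, a subsequence converges to a tilted Nahm pole solution $H$ on $\Si\times\RP$. By \eqref{start}, Lemma \ref{koebe} and Proposition \ref{Tbound},
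\begin{equation}\label{three}
e^{w(z,y)}\le C\min\big\{y/\sqrt{\lam(z)},\ \delta(z),\ |z-z_1|+\ell(z_1)\big\}\quad\text{for all }z_1\in\Si .
\end{equation}

Fix $(z_0,y_0)$, and let $\rho$ be the largest number such that
\[
\rho\le\frac{y_0}{4\sqrt{\lam(z_0)}},\qquad\rho\le\frac{\delta(z_0)}2,\qquad\rho\le\min_{\overline B(z_0,\rho)}\ell .
\]
One of these is an equality. So \eqref{three} gives $e^w\le C\rho$ on $B(z_0,\rho)\times(0,2y_0)$. By Proposition \ref{local}, $d(H(z_0,y),J_\rho(z_0))\le C$ whenever $|y-y_0|\le y_0/2$. As $z_0$ is arbitrary, the function
\[
f(z,t)=d\big(H(z,y_0-t),H(z,y_0+t)\big),\qquad0\le t\le y_0/2,
\]
is at most a constant $C_2$.

Equation \eqref{eq} is invariant under translations and reflections in $y$. So $f$ is subharmonic in $(z,t)$, and it vanishes at $t=0$. Lemma \ref{slab}, with $G=1$, gives $f\le2C_2t/y_0$. Divide by $2t$ and let $t\to0$. We find that $\mu(z,y_0)$ has operator norm at most $C_2/y_0$. \qed

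\section{Uniqueness and the Correspondence}

\subsection{Uniqueness}
Let $g$ be standard, and let $H$ and $H'$ be tilted Nahm pole solutions for the same oper. Lift them to $\tS$. The function $f=d(H,H')$ is subharmonic, and it tends to zero as $y\to0$, locally uniformly in $z$. The first result uses a barrier of Keller--Osserman type, and needs no bound on $f$ in the $z$ direction.

\begin{proposition}\label{unique1}
If $H$ and $H'$ both satisfy \eqref{decay}, then $H=H'$.
\end{proposition}
\begin{proof}
By \eqref{decay}, there is $M>0$ such that
\begin{equation}\label{lip}
|f(z,y)-f(z,y')|\le M|\log(y/y')| .
\end{equation}
For $N\ge1$, put $\chi=C_3\sqrt N/(N-r)$ on $\{r<N\}$. Since $|dr|_g$ and $|\Delta r|$ are bounded, we have $\Delta\chi\le\chi^3$ for a suitable $C_3$ independent of $N$. Let $\psi=\log(1+y\chi)$.

Suppose that $f-3M\psi$ is positive somewhere. Its upper limit is nonpositive as $y\to0$. It tends to $-\infty$ as $y\to\infty$, by \eqref{lip}, and also as $r\to N$ with $y$ bounded away from zero. So it has an interior maximum.

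Write $t=y\chi$. At the maximum, \eqref{lip} forces $3Mt/(1+t)\le M$, that is, $t\le\frac12$. Hence near that point
\[
\Delta\psi\le\frac{y\Delta\chi}{1+t}-\frac{\chi^2}{(1+t)^2}\le\chi^2\,\frac{t(1+t)-1}{(1+t)^2}<0 .
\]
Thus $f-3M\psi$ is strictly subharmonic near its maximum, a contradiction. So $f\le3M\log(1+y\chi)$. As $N\to\infty$, $\chi$ tends to zero pointwise, and $f=0$.
\end{proof}

\begin{proposition}\label{unique2}
If the oper is tempered and both $H$ and $H'$ are dominant, then $H=H'$.
\end{proposition}
\begin{proof}
Here constants may depend on all the data. Since $|dG|_g\le G_0G$, the function $G$ varies by a bounded factor on balls of radius one for $g$. So Proposition \ref{local} applies to both solutions at any $(z,y)$, with
\[
\rho\sqrt{\lam(z)}=h:=\min\{y/2,\ ce^{-CG(z)}\},\qquad A=Cy/h .
\]
Both metrics lie within $C\log A$ of $J_\rho(z)$. Hence $f\le C_4(G+\log(1+y))$.

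The function $f_1=f-C_4(G_0+\log(1+y))$ is subharmonic and at most $C_4G$. It is nonpositive where $G\le G_0$. Lemma \ref{slab}, with $U=\{G>G_0\}$, gives $f_1\le C_4Gy/Y$ for $y<Y$. Letting $Y\to\infty$, we get $f\le C\log(2+y)$.

A second application of Lemma \ref{slab}, now with $U=\tS$ and $G=1$, gives $f\le Cy\log(2+Y)/Y$ for $y<Y$. Let $Y\to\infty$ again.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{main2}]
For noncompact $\Si$, part i) and the final assertion follow from Theorem \ref{exist}. If $\Si$ is closed, the oper is tempered. By Theorem \ref{exist} and Proposition \ref{unique2}, its lift to $\tS$ has exactly one dominant solution. This solution is then invariant under deck transformations, so it descends to $\Si$. This proves i). It also proves the final assertion for closed surfaces, where every conformal metric is standard.

Part iii) follows from i) and Proposition \ref{unique2}.

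Injectivity in ii) is Proposition \ref{unique1}. If \eqref{lower} holds, Theorem \ref{universal} gives a solution over $\tS$ which satisfies \eqref{decay}. It is invariant under deck transformations by Proposition \ref{unique1}, so it descends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
When $n=2$, condition \eqref{lower} is empty. So Theorem \ref{main2} ii) gives the bijection, and Theorem \ref{universal} gives the bound on $y|\phi_1|$. The sphere is treated in the Appendix.
\end{proof}

\section*{Appendix: The Round Sphere}
Let $n=2$ and $\lam=4(1+|z|^2)^{-2}$. The only oper is given by $\xi=(1,z)$. Let $\pi$ be the orthogonal projection onto $\CC\xi$ for the standard inner product of $\CC^2$, and set
\[
H=e^{u(y)}\pi+e^{-u(y)}(1-\pi).
\]
By $SU(2)$ symmetry it suffices to check \eqref{eq} at $z=0$. There it reduces to $u''=a(e^{2u}-1)+b(1-e^{-2u})$.

Take the negative increasing solution of
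\[
(u')^2=a(e^{2u}-1-2u)+b(e^{-2u}-1+2u)
\]
with $u\to-\infty$ as $y\to0$. Then $e^u=\sqrt b\,y\,(1+O(y))$ and $yu'=1+O(y)$ near $y=0$. As $y\to\infty$, both $u$ and $u'$ decay exponentially. So $H$ is a tilted Nahm pole solution satisfying \eqref{decay}. For uniqueness, repeat the proof of Proposition \ref{unique1} with $\chi$ an arbitrarily small constant.

\begin{thebibliography}{99}
\bibitem{BD} A. Beilinson and V. Drinfeld, \emph{Opers}, arXiv:math/0501398.
\bibitem{Ch} S.-Y. Cheng, \emph{Liouville theorem for harmonic maps}, Proc. Sympos. Pure Math. 36 (1980), 147--151.
\bibitem{D1} P. Dimakis, \emph{Model knot solutions for the twisted Bogomolny equations}, arXiv:2204.06617.
\bibitem{D2} P. Dimakis, \emph{The extended Bogomolny equations on $\mathbb R^2\times\mathbb R^+$ I: Nilpotent Higgs field}, arXiv:2209.11101.
\bibitem{Do} S. K. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992), 89--122.
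\bibitem{GW} D. Gaiotto and E. Witten, \emph{Knot invariants from four-dimensional gauge theory}, Adv. Theor. Math. Phys. 16 (2012), 935--1086.
\bibitem{GN} R. C. Gunning and R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. 174 (1967), 103--108.
\bibitem{HM1} S. He and R. Mazzeo, \emph{The extended Bogomolny equations and generalized Nahm pole boundary condition}, Geom. Topol. 23 (2019), 2475--2517.
\bibitem{HM2} S. He and R. Mazzeo, \emph{The extended Bogomolny equations with generalized Nahm pole boundary conditions, II}, arXiv:1806.06314.
\bibitem{HM} S. He and R. Mazzeo, \emph{Opers and the twisted Bogomolny equations}, arXiv:1902.11183.
\bibitem{KW} A. Kapustin and E. Witten, \emph{Electric-magnetic duality and the geometric Langlands program}, Commun. Number Theory Phys. 1 (2007), 1--236.
\bibitem{LM2} Q. Li and T. Mochizuki, \emph{Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces}, arXiv:2010.05401.
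\bibitem{LM} Q. Li and T. Mochizuki, \emph{Higgs bundles in the Hitchin section over non-compact hyperbolic surfaces}, arXiv:2307.03365.
\bibitem{Si} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.
\bibitem{Sun} W. Sun, \emph{The extended Bogomolny equations on $\mathbb R^2\times\mathbb R^+$ with real symmetry breaking}, arXiv:2306.09577.
\bibitem{Z} X. Zhang, \emph{Hermitian--Einstein metrics on holomorphic vector bundles over Hermitian manifolds}, J. Geom. Phys. 53 (2005), 315--335.
\end{thebibliography}
\end{document}
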